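\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dd}{{\rm d}}
\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}

\begin{document}
\begin{frontmatter}
\title{The interior of the support of super-Brownian motion and a companion to Sheu's condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a super-Brownian motion in $\R^d$ with general branching mechanism $\psi$, Sheu's condition decides whether the support is bounded. We find the integral test that decides whether it has interior points. If the test holds then, at all times simultaneously, the support is the closure of its interior, and the left limit of the process has a lower semicontinuous density. If it fails then the process never dominates a positive multiple of Lebesgue measure on a ball and, under a weak scaling assumption on $\psi$, the support is nowhere dense at all times.\\
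In every dimension $d\geq2$ this uncovers a phase in which the support is a nowhere dense set of positive volume. In the supercritical case the two tests together show that the support grows as a solid ball. We also answer, in the negative, a question of Hesse and Kyprianou on the radial speed when Sheu's condition fails.
\end{abstract}

\begin{keyword}
Super-Brownian motion \sep general branching mechanism \sep interior of the support \sep compact support condition \sep shape theorem.
\MSC[2020] 60J68 \sep 60G17 \sep 60J80.
\end{keyword}
\end{frontmatter}

\section{Introduction and main results}

Fix $d\geq1$ and consider a super-Brownian motion $X=(X_t,t\geq0)$ in $\R^d$ whose branching is governed by
\[
\psi(\lambda)=-\alpha\lambda+\beta\lambda^2+\int_{(0,\infty)}(e^{-\lambda x}-1+\lambda x)\,\Pi(\dd x).
\]
Here $\alpha\in\R$, $\beta\geq0$, $\int(x\wedge x^2)\Pi(\dd x)<\infty$ and $\psi(\infty)=\infty$. The largest root of $\psi$ is called $\lambda^*$. Under $\PP_\mu$ the process starts from a finite measure $\mu$, which in the results of this section has compact support. We take the version that is c\`adl\`ag in the weak topology, see Li \cite{Li}. We write $S_t$ for the closed support of $X_t$, $\|X_t\|$ for its total mass, $|A|$ for Lebesgue measure and $D_r$ for the open ball of radius $r$ about the origin. The mass $\|X_t\|$ tends almost surely to $0$ or to $\infty$, and $\mathcal E$ is the event that it tends to $0$.

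The outer size of the support is governed by Sheu's condition \cite{Sheu94,Sheu97},
\begin{equation}\label{S}
\int^\infty\Big(\int_{\lambda^*}^\lambda\psi(\theta)\,\dd\theta\Big)^{-1/2}\dd\lambda<\infty .
\end{equation}
Hesse and Kyprianou \cite{HK} recognised (\ref{S}) as Grey's condition for the mass that exits large balls, and discussed its role in the strong law for the radius of $S_t$. Such results produce a ball that contains $S_t$. They leave open whether $S_t$ fills any part of that ball, and this is the question we address.

Put $q=2/d$ and $p=1+q$. The relevant test turns out to be
\begin{equation}\label{I}
\int^\infty\Big(\frac1{\log\lambda}\int_\lambda^\infty\frac{\psi(\theta)}{\theta^{1+p}}\,\dd\theta\Big)^{1/p}\frac{\dd\lambda}{\lambda}<\infty .
\end{equation}
For one of the statements we also need a weak scaling assumption: there are $\eta,c>0$ such that
\begin{equation}\label{R}
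\psi(y\lambda)\geq c\,y^{1+\eta}\psi(\lambda)\quad\text{for all }y\geq1\text{ and all large }\lambda .
\end{equation}
This holds if $\beta>0$, and if $\psi$ is regularly varying at infinity with index greater than $1$.

\begin{theo}\label{main}
(i) Suppose that (\ref{I}) holds. Then almost surely, for all $t>0$, the measure $X_{t-}$ has a lower semicontinuous density and $S_t$ is the closure of its interior.\\
(ii) Suppose that (\ref{I}) fails. Then almost surely, for all $t>0$ and all non-empty open sets $O$,
\[
\inf\{X_t(Q)/|Q|:\ Q\subset O\text{ a cube}\}=0 .
\]
In particular, no non-zero $X_t$ has a lower semicontinuous density.\\
(iii) Suppose that (\ref{I}) fails and (\ref{R}) holds. Then almost surely $S_t$ is nowhere dense for all $t>0$.
\end{theo}

Parts (i) and (ii) apply to every $\psi$. The test holds if $\psi(\lambda)=O(\lambda^\gamma)$ for some $\gamma<p$, and so always when $d=1$. If $d=2$, or if $\psi(\lambda)/\lambda^p$ is eventually monotone, it takes the simpler form
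\begin{equation}\label{Isimple}
\int^\infty\frac{\psi(\lambda)^{d/(d+2)}}{\lambda^2}\,\dd\lambda<\infty .
\end{equation}
The test asks for strictly more than absolute continuity does, and the gap gives a new phase.

\begin{cor}\label{cor}
Let $d\geq2$ and $\psi(\lambda)\asymp\lambda^p(\log\lambda)^{-a}$ as $\lambda\to\infty$. Fix $t>0$. On $\{X_t\neq0\}$, almost surely, $S_t$ has interior points if and only if $a>p$. If $1<a\leq p$, then $X_t$ is absolutely continuous and $S_t$ is a nowhere dense set of positive Lebesgue measure.
\end{cor}

Such mechanisms exist for every $a>0$. On $(0,1/2)$ take $\Pi(\dd x)=x^{-1-p}|\log x|^{-a}\dd x$ if $d\geq3$, and $\Pi(\dd x)=x^{-3}|\log x|^{-1-a}\dd x$ if $d=2$.

We turn to large times. Define the inner and outer radii
\[
r_t=\sup\{r\geq0:D_r\subset S_t\},\qquad R_t=\sup\{|x|:x\in S_t\}.
\]

\begin{theo}\label{shape}
Suppose that $\alpha>0$ and that (\ref{S}) and (\ref{I}) hold. Then almost surely on $\mathcal E^c$,
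\[
\lim_{t\to\infty}\frac{r_t}{t}=\lim_{t\to\infty}\frac{R_t}{t}=\sqrt{2\alpha}.
\]
\end{theo}

Since (\ref{R}) implies (\ref{S}), we obtain a dichotomy for supercritical mechanisms satisfying (\ref{R}). If (\ref{I}) holds, the support of a surviving process is asymptotically a solid ball. If not, it never contains any ball at all.

Hesse and Kyprianou \cite{HK} asked whether a strong law for $R_t$ can hold when (\ref{S}) fails. It cannot, because the radius is then infinite.

\begin{prop}\label{full}
If (\ref{S}) fails then, for each $t>0$, $S_t=\R^d$ almost surely on $\{X_t\neq0\}$.
\end{prop}

The analytic counterpart of this statement is known. Under structural assumptions on the absorption it is due to Nguyen Phuoc and V\'eron \cite{NV}. We give a short proof that covers every $\psi$.

The proposition also shows that (\ref{R}) cannot simply be deleted from Theorem \ref{main} (iii). Let $d\geq3$, $z_1=2$, $z_{k+1}=e^{z_k}$ and
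\[
\psi(\lambda)=\sum_kz_k^p\,(e^{-\lambda/z_k}-1+\lambda/z_k).
\]
Then $\psi(z_k)\geq cz_k^p$, so (\ref{I}) fails. Also $\psi(\lambda)\leq Cz_k^q\lambda$ on $[z_k,z_{k+1}^{1-q}]$, so (\ref{S}) fails and the support is all of $\R^d$.

Earlier work on the local structure of $X_t$ deals mostly with power mechanisms. For $\psi(\lambda)=\lambda^2$ there is a continuous density when $d=1$ (Konno and Shiga \cite{KS}), and $X_t$ is singular when $d\geq2$ (Dawson and Hochberg \cite{DH}). For $\psi(\lambda)=\lambda^\gamma$, Fleischmann \cite{F} showed that a density exists exactly when $\gamma<p$. Mytnik and Perkins \cite{MP} proved that, for $\gamma<2$, this density is continuous if $d=1$ and unbounded on every open set of positive mass if $d\geq2$. By Theorem \ref{main} (i), these unbounded densities are nevertheless lower semicontinuous. Hughes \cite{Hu} studied strict positivity of the density for stable spatial motion. For general $\psi$, the dimension of $S_t$ was studied by Delmas \cite{De} and by Duquesne and Le Gall \cite{DL}, and its short-time propagation by Zhang and Zhou \cite{ZZ}. We know of no earlier criterion for interior points with general $\psi$. We do not settle whether a nowhere dense support can contain a non-trivial connected set. For quadratic branching in $d=2,3$ this is an open problem of Dawson, see \cite{PS}.

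The closest relatives of our results concern L\'evy processes. Kesten \cite{K} found L\'evy processes whose range has positive measure but is nowhere dense, and Barlow \cite{B} proved that an entropy condition is necessary and sufficient for continuity of local time. Integrals of the shape (\ref{I}), and chaining along doubly exponential scales, are familiar from random Fourier series, see Marcus and Pisier \cite{MaP}. We borrow this scale structure. In our setting the chaining has to be one-sided, since the density need not be locally bounded. For the converse, we follow a region of unusually low density through the scales until an actual hole opens.

Section \ref{sec2} contains the proofs of Theorem \ref{main} (i) and Corollary \ref{cor}, and Section \ref{sec3} those of Theorem \ref{main} (ii) and (iii). Theorem \ref{shape} and Proposition \ref{full} are proved in Section \ref{sec4}. One analytic estimate is deferred to the appendix.

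\section{Bounding the density from below - Proof of Theorem \ref{main} (i)}\label{sec2}

\subsection{The Laplace functional and the test as a series}

Let $\xi$ be a Brownian motion with semigroup $(P_t)$ and kernel $k_t$, and let $(\mathcal F_t)$ be the filtration of $X$. Constants $c,C>0$ may change from line to line. Write $\psi(\lambda)=\lambda(\phi(\lambda)-\alpha)$, so that
\[
\phi(\lambda)=\beta\lambda+\int_{(0,\infty)}\int_0^x(1-e^{-\lambda y})\,\dd y\,\Pi(\dd x).
\]
The function $\phi$ is non-decreasing and concave, with $\phi(0)=0$. We will often use the consequence
\[
(y\wedge1)\phi(\lambda)\leq\phi(y\lambda)\leq(y\vee1)\phi(\lambda).
\]

For bounded Borel $f\geq0$ we have $\EE_\nu e^{-\la f,X_t\ra}=e^{-\la V_tf,\nu\ra}$, where $V_tf$ is the mild solution of $\partial_tu=\frac12\Delta u-\psi(u)$ with initial value $f$ \cite{Li}. The Feynman--Kac formula gives
\[
V_tf(x)=e^{\alpha t}\,\mathbb E_x\Big[f(\xi_t)\exp\Big(-\int_0^t\phi(V_{t-s}f(\xi_s))\,\dd s\Big)\Big].
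\]
As $V_t$ is monotone, it follows that $V_t$ is subadditive, that $V_t(\lambda f)/\lambda$ is non-increasing in $\lambda$, and that
\begin{equation}\label{FK}
e^{\alpha t}P_tf\,\exp\Big(-\int_0^t\phi(e^{\alpha s}\|P_sf\|_\infty)\,\dd s\Big)\leq V_tf\leq e^{\alpha t}P_tf .
\end{equation}
Since $\lambda\phi(\lambda)$ is non-decreasing, the usual comparison principle applies to the equation.

We work with the scales $\ell_j=2^{-2^j}$ and $\tau_j=\ell_j^6$, and set
\[
h_j=\int_{\ell_j^{-4d}}^{\ell_j^{-8d}}\frac{\phi(\theta)}{\theta^{1+q}}\,\dd\theta,\qquad H_j=\sum_{k\geq j}h_k,\qquad a_j=(2^{jq}h_j)^{1/p}.
\]
Roughly speaking, $a_j$ is the largest loss of density that occurs anywhere in space during the $j$th block of scales.

\begin{lem}\label{series}
Condition (\ref{I}) is equivalent to $\sum_j(2^{jq}H_j)^{1/p}<\infty$, and also to $\sum_ja_j<\infty$.
\end{lem}

\begin{proof}
Replacing $\psi(\theta)$ by $\theta\phi(\theta)$ changes the inner integral in (\ref{I}) by $O(\lambda^{-q})$, which does not affect the test. The first equivalence then follows from Cauchy's condensation test in the variable $\log\lambda$. For the second, use $h_j^{1/p}\leq H_j^{1/p}\leq\sum_{k\geq j}h_k^{1/p}$ and exchange the order of summation.
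\end{proof}

If $\phi(\theta)/\theta^q$ is monotone, as it is by concavity when $d=2$, then one more condensation gives (\ref{Isimple}). The same argument applies if $\psi(\theta)/\theta^p$ is eventually monotone.

The substitution $\theta=\lambda r^{-d/2}$ yields
\[
\int_\sigma^\tau\phi(\lambda r^{-d/2})\,\dd r=q\lambda^q\int_{\lambda\tau^{-d/2}}^{\lambda\sigma^{-d/2}}\frac{\phi(\theta)}{\theta^{1+q}}\,\dd\theta .
\]
Hence, for $j\geq1$,
\begin{align}
\int_0^{3\tau_j}\phi(\lambda r^{-d/2})\,\dd r&\leq q\lambda^qH_{j-1}&&\text{if }\lambda\geq1,\label{up}\\
\int_{\ell_j^{16}}^{\tau_j}\phi(\lambda r^{-d/2})\,\dd r&\geq q\lambda^qh_j&&\text{if }1\leq\lambda\leq1/\ell_j.\label{low}
\end{align}

Finally, for $t\geq2\tau_j$ put $s_j(t)=\tau_j(\lfloor t/\tau_j\rfloor-2)$. Then $2\tau_j\leq t-s_j(t)<3\tau_j$, and $s_j(t)$ increases to $t$. The grids $\tau_j\Z$ are nested.

\subsection{Proof of Theorem \ref{main} (i) and Corollary \ref{cor}}

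For $s<t$ let $Y(s;t,x)=e^{\alpha(t-s)}\la k_{t-s}(\cdot-x),X_s\ra$, which is a martingale in $s$. For $s\leq s'<t$ and $\lambda>0$, the Markov property and (\ref{FK}) give
\begin{equation}\label{lap}
\EE_\mu\big[e^{-\lambda Y(s';t,x)}\,\big|\,\mathcal F_s\big]\leq\exp\big(-\lambda e^{-\Gamma}Y(s;t,x)\big),
\end{equation}
where $\Gamma=e^{|\alpha|(t-s)}\int_0^{t-s}\phi(\lambda r^{-d/2})\,\dd r$. Write $Y_j(t,x)=Y(s_j(t);t,x)$ and
\[
b_j=(2^{jq}H_{j-1})^{1/p}+2^{-j},\qquad j\geq1 .
\]
Under (\ref{I}) the $b_j$ are summable, by Lemma \ref{series}.

\begin{lem}\label{chain}
Assume (\ref{I}). There is a constant $C$ such that almost surely, for all large integers $N$,
\[
Y_{j+1}(t,x)\geq e^{-Cb_j}Y_j(t,x)-CNb_j\quad\text{whenever }j\geq1,\ 2\tau_j\leq t\leq N,\ |x|\leq N.
\]
\end{lem}

\begin{proof}
Apply (\ref{lap}) with $s=s_j(t)$, $s'=s_{j+1}(t)$ and $\lambda=2^j/b_j$. For large $j$ we have $\lambda\geq1$, and (\ref{up}) gives $\Gamma\leq C2^{jq}H_{j-1}b_j^{-q}\leq Cb_j$. After increasing $C$, the bound $\Gamma\leq Cb_j$ holds for all $j\geq1$. By Markov's inequality, for every $K>0$,
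\begin{equation}\label{tail}
\PP_\mu\big(Y_{j+1}(t,x)<e^{-Cb_j}Y_j(t,x)-KNb_j\big)\leq e^{-KN2^j}.
\end{equation}

Choose an integer $A$ with $2^A\geq e^{|\alpha|+1}$ and put $\delta=2^{-AN}\tau_{j+1}^{d+2}$. At most $\exp(C'N2^j)$ points $(t,x)\in\delta\Z^{d+1}$ satisfy $2\tau_j\leq t\leq N$ and $|x|\leq N+\sqrt d$. Take $K=C'+1$. By the Borel--Cantelli lemma, for all large $N$ the event in (\ref{tail}) occurs for no $j$ and at none of these points.

Since $e^{-\alpha s}\|X_s\|$ is a non-negative martingale, we also have $\sup_{s\leq N}\|X_s\|\leq2^{AN}$ for all large $N$. Given $(t,x)$, round each coordinate down to $\delta\Z$. This leaves $s_j(t)$ and $s_{j+1}(t)$ unchanged. The first derivatives of $e^{\alpha r}k_r(x)$ in $(r,x)$ are $O(r^{-1-d/2})$ for $r\leq1$. So rounding changes $Y_j$ and $Y_{j+1}$ by at most $C\delta\tau_{j+1}^{-1-d/2}2^{AN}\leq Cb_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (i)]
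Put $B_j=\sum_{k\geq j}b_k$ and fix a large $N$. For $0<t\leq N$ and $|x|\leq N$, Lemma \ref{chain} shows that
\[
W_j(t,x)=e^{-CB_j}Y_j(t,x)-CNB_j
\]
is non-decreasing in $j$ once $2\tau_j\leq t$. Hence $\varrho_t(x)=\lim_jY_j(t,x)$ exists in $[0,\infty]$, and
\begin{equation}\label{minor}
\varrho_t(x)\geq e^{-CB_j}Y_j(t,x)-CNB_j .
\end{equation}
Locally, $\varrho_t$ is an increasing limit of continuous functions, so it is lower semicontinuous.

Let $g\geq0$ be continuous with compact support. As $P_rg\to g$ uniformly when $r\downarrow0$,
\[
\int g(x)Y_j(t,x)\,\dd x=e^{\alpha(t-s_j(t))}\la P_{t-s_j(t)}g,X_{s_j(t)}\ra\longrightarrow\la g,X_{t-}\ra .
\]
Monotone convergence, applied to $W_j$, identifies this limit with $\int g\varrho_t$. Thus $X_{t-}=\varrho_t\,\dd x$ for all $t>0$, and the support of $X_{t-}$ is the closure of the open set $\{\varrho_t>0\}$.

The jumps of $X$ are atoms $m\delta_x$, with compensator $\dd t\,X_{t-}(\dd x)\,\Pi(\dd m)$, see \cite[Chapter 7]{Li}. So almost surely no jump lands in a rational ball $B$ at a time when $X_{t-}(B)=0$. Therefore $X_t$ and $X_{t-}$ have the same support for all $t>0$.
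\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Here (\ref{R}) holds, $h_j\asymp2^{j(1-a)}$ and $a_j\asymp2^{j(p-a)/p}$. The statements on interior points therefore follow from Theorem \ref{main}.

Absolute continuity for $a>1$ comes from a standard martingale argument. Let $\varrho=\liminf_jY_j(t,\cdot)$ and use (\ref{lap}) with $s=0$. Since $H_0<\infty$, the quantity $\Gamma$ is finite and tends to $0$ as $\lambda\downarrow0$. This gives $\EE_\mu\varrho(x)\geq Y(0;t,x)$, and so $\EE_\mu\int\varrho\geq\EE_\mu\|X_t\|$. By Fatou's lemma, $\varrho\,\dd x\leq X_{t-}=X_t$ almost surely. Hence equality holds.
\end{proof}

\section{Creating holes - Proof of Theorem \ref{main} (ii) and (iii)}\label{sec3}

In this section (\ref{I}) fails, so $\phi>0$ on $(0,\infty)$. Fix a dyadic cube $O$ and $M>0$. All cubes are axis-parallel with rational centre and side, and all initial measures $\nu$ satisfy $\|\nu\|\leq M$. We call $\nu$ \emph{$\theta$-thin at level $j$} if $\nu(Q)\leq\theta|Q|$ for some cube $Q\subset O$ of side $\ell_j$.

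When $j$ is fixed we write $n=2^j$ and $\ell=\ell_j=2^{-n}$, and $\tau$ stands for any number in $[\tau_j,3\tau_j]$. Let $f$ be the uniform probability density on the cube of side $\ell^{16}=\ell_{j+4}$ centred at the origin, and put
\[
u_\lambda=V_\tau(\lambda f),\qquad m(\lambda)=\int u_\lambda(x)\,\dd x .
\]
All estimates are uniform in $\tau$ and $\nu$.

\subsection{Lowering the density}

A thin cube contains many almost independent places in which the density can drop further. The next lemma shows that, with overwhelming probability, it drops in one of them.

\begin{lem}\label{trials}
Fix $A>0$. There is a constant $C=C(d)$ such that the following holds for all large $j$. Let $\nu$ be $\theta$-thin at level $j$, with $\theta>0$.\\
(i) Suppose that $0<\lambda\leq\ell^{-A}$, $2u_\lambda-u_{2\lambda}\leq\gamma u_\lambda$ and $\gamma\theta m(\lambda)\leq n/8$. Then, with $\PP_\nu$-probability at least $1-e^{-n^2}$, the measure $X_\tau$ is $\theta'$-thin at level $j+4$, where
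\[
\theta'=\frac{(1+C/n)\,\theta m(\lambda)+1}{\lambda}.
\]
(ii) Suppose that $\theta\geq\ell$. Then, with $\PP_\nu$-probability at least $1-e^{-n^2}$, some cube $Q'\subset O$ satisfies $X_r(Q')\leq C\theta|Q'|$ for all $r\leq3\tau_j$.
\end{lem}

\begin{proof}
Take $Q\subset O$ of side $\ell$ with $\nu(Q)\leq\theta|Q|$, and cut it into $\ell^{-d}$ cubes $Q_i$ of side $\ell^2$. Let $Q_i'$ be the cube concentric with $Q_i$ of side $(1-1/n)\ell^2$. By the branching property, $X$ is a sum of independent super-Brownian motions: one, called $X^i$, for each restriction $\nu_i$ of $\nu$ to $Q_i$, and one for the remaining mass. Call $i$ \emph{light} if $\|\nu_i\|\leq(1+1/n)\theta|Q_i|$. By Markov's inequality, at least $2^n/(n+1)$ indices are light.

We first show that, with probability at least $1-\frac12e^{-n^2}$,
\begin{equation}\label{migr}
(X_r-X^i_r)(Q_i')\leq e^{-n^2}\quad\text{for all $i$ and all }r\leq3\tau_j .
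\end{equation}
The initial mass of $X-X^i$ splits into $2d$ parts, each lying in a half-space at distance $\ell^2/(2n)$ from $Q_i'$. Let $\tilde X$ be the process started from one part. Let $y$ be a coordinate that is non-negative on $Q_i'$ and at most $-\ell^2/(2n)$ on the half-space, and put $g=1\wedge e^{y/\ell^3}$. Then $P_rg\leq e^{r/(2\tau_j)}g$. So $e^{-\alpha r-r/(2\tau_j)}\la g,\tilde X_r\ra$ is a supermartingale, with initial value at most $M\exp(-2^n/(2n))$. The maximal inequality and a union bound give (\ref{migr}).

(i) Let $i$ be light. The continuous function $\Phi_i(\lambda,x)=\la u_\lambda(\cdot-x),\nu_i\ra$ has integral $\|\nu_i\|m(\lambda)$ over $x\in\R^d$. Averaging over the concentric cube of side $(1-2/n)\ell^2$, we find a rational point $x_i$ in that cube with
\[
\Phi_i(\lambda,x_i)\leq(1+C/n)\,\theta m(\lambda)\leq2\theta m(\lambda).
\]
The variables $Z_i=\la f(\cdot-x_i),X^i_\tau\ra$ are independent, with Laplace exponents $\Phi_i(\cdot,x_i)$. The Paley--Zygmund inequality for $e^{-\lambda Z_i}$ gives
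\[
\PP_\nu\big(\lambda Z_i\leq\Phi_i(\lambda,x_i)+\log2\big)\geq\tfrac14e^{-2\Phi_i(\lambda,x_i)+\Phi_i(2\lambda,x_i)}\geq\tfrac14e^{-\gamma\Phi_i(\lambda,x_i)}\geq\tfrac14e^{-n/4}.
\]
The probability that this event fails for every light $i$ is at most
\[
\big(1-\tfrac14e^{-n/4}\big)^{2^n/(n+1)}\leq\tfrac12e^{-n^2}.
\]
The cube of side $\ell^{16}$ centred at $x_i$ lies in $Q_i'$. By (\ref{migr}), the process $X-X^i$ adds at most $e^{-n^2}\ell^{-16d}\leq1/(4\lambda)$ to its average density. As $\log2+1/4<1$, part (i) follows.

(ii) By the maximal inequality, each light $i$ satisfies $\sup_{r\leq3\tau_j}\|X^i_r\|\leq8\theta|Q_i|$ with probability at least $1/2$, and these events are independent. Take $Q'=Q_i'$ for such an $i$ and use (\ref{migr}).
\end{proof}

We now choose $\lambda$ so that the cost of the drop matches the number of available trials.

\begin{lem}\label{descent}
There are constants $c_2\in(0,1/2]$ and $C_2$ such that, for every $K$, the following holds for all large $j$. Let $0\leq b\leq a_j$, $\ell^{1/2}\leq\theta\leq K$ and $\theta>b^{p/q}$. If $\nu$ is $\theta$-thin at level $j$ then, with $\PP_\nu$-probability at least $1-e^{-n^2}$, the measure $X_\tau$ is $\theta'$-thin at level $j+4$, where
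\[
\theta'=(1+C_2/n)\,\theta-c_2\,b\,\theta^{1/p}.
\]
\end{lem}

\begin{proof}
Put $G(\lambda)=\int_0^\tau\phi(\lambda(r+\ell^{32})^{-d/2})\,\dd r$ and $\bar G=G\wedge1$. We claim that, for some constants $c_1,C_1>0$,
\begin{equation}\label{two}
2u_\lambda-u_{2\lambda}\leq C_1\bar G(\lambda)\,u_\lambda,\qquad m(\lambda)\leq e^{\alpha\tau}\lambda\,(1-c_1\bar G(\lambda)).
\end{equation}
Since $\|P_rf\|_\infty\leq C(r+\ell^{32})^{-d/2}$, (\ref{FK}) gives
\[
e^{-CG(\lambda)}e^{\alpha r}\lambda P_rf\leq V_r(\lambda f)\leq e^{\alpha r}\lambda P_rf,\qquad r\leq\tau .
\]
Hence $u_{2\lambda}\geq2e^{-2CG(\lambda)}u_\lambda$. Together with $u_{2\lambda}\geq u_\lambda$, this proves the first inequality.

For the second we may assume that $G(\lambda)\leq1$, because $m(\lambda)/\lambda$ is non-increasing. Integrating the equation in space gives
\[
e^{-\alpha\tau}m(\lambda)=\lambda-\int_0^\tau e^{-\alpha r}\int V_r(\lambda f)\,\phi(V_r(\lambda f))\,\dd x\,\dd r .
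\]
Let $w=r+\ell^{32}$. By Chebyshev's inequality, at least half of the mass of $P_rf$ lies in the ball of radius $\sqrt{2dw}$. So $V_r(\lambda f)$ has integral at least $c\lambda$ over this ball. Jensen's inequality, for the convex function $z\phi(z)$, bounds the inner integral below by $c\lambda\phi(\lambda w^{-d/2})$. This proves (\ref{two}).

Let $\kappa=\min\{1,q,1/(16C_1)\}$, and let $\lambda$ be the largest number in $(0,1/\ell]$ with $\theta\lambda\bar G(\lambda)\leq\kappa n$. Either equality holds or $\lambda=1/\ell$, and in both cases $1/\lambda\leq\theta/(\kappa n)$. By (\ref{two}), Lemma \ref{trials} (i) applies with $\gamma=C_1\bar G(\lambda)$. It yields thinness with parameter at most $(1+C/n)\theta-c_1\theta\bar G(\lambda)$. It remains to check that
\begin{equation}\label{gain}
\theta\bar G(\lambda)\geq\kappa\,b\,\theta^{1/p}-\theta/n .
\end{equation}

If $b\theta^{1/p}<n\ell$, the right-hand side is negative. Otherwise $\lambda_0=n/(b\theta^{1/p})$ lies in $[1,1/\ell]$, since $b\theta^{1/p}<\theta\leq K$. By (\ref{low}),
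\[
G(\lambda_0)\geq q\lambda_0^qh_j=q\,a_j^p\,b^{-q}\theta^{-q/p}\geq q\,b\,\theta^{-q/p}.
\]
As $b\theta^{-q/p}<1$, we obtain $\theta\lambda_0\bar G(\lambda_0)\geq\kappa n$. The map $z\mapsto z\bar G(z)$ is continuous and strictly increasing. Therefore $\lambda\leq\lambda_0$ and $\theta\bar G(\lambda)=\kappa n/\lambda\geq\kappa b\theta^{1/p}$, which is (\ref{gain}).
\end{proof}

\subsection{From low density to an empty cube}

The next two lemmas are the only places where (\ref{R}) is used. Under (\ref{R}) we have, with a new constant $c$,
\begin{equation}\label{Rphi}
\phi(y\lambda)\geq c\,y^\eta\phi(\lambda),\qquad y,\lambda\geq1 .
\end{equation}
The first lemma says that $m(\lambda)$ saturates, so that a very large $\lambda$ can be used in Lemma \ref{trials} at no further cost.

\begin{lem}\label{sat}
Assume (\ref{R}) and fix $A>0$. There is a constant $K_A$ such that, for all large $j$,
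\[
1\leq m_*\leq1/\ell\ \text{ and }\ m_*^qh_j\geq K_A\quad\text{imply}\quad m(\ell^{-A})\leq2m_* .
\]
\end{lem}

\begin{proof}
We build a Gaussian supersolution whose variance grows slightly faster than under the heat flow. With constants $B\geq d$ and $\delta\in(0,1]$ to be chosen, put
\[
\varphi(w)=\phi(m_*w^{-d/2})\min\{1,(w/\ell^{16})^B\},\qquad J(w)=\int_0^w\varphi(v)\,\dd v,
\]
and $y(w)=(\delta J(w))^{-1/\eta}$. For $v\leq w$ we have $\varphi(v)\geq(v/w)^B\varphi(w)$, so $J(w)\geq w\varphi(w)/(B+1)$. Hence
\begin{equation}\label{gam}
\gamma(w):=-\frac{wy'(w)}{y(w)}=\frac\delta\eta\,w\,\varphi(w)\,y(w)^\eta\leq\frac{B+1}{\eta}=:L .
\end{equation}

Let $w_0=\ell^{32}$. Since $\phi$ grows at most linearly, $J(w_0)\leq C\ell^{16B-16d-1}$. We fix $B$ so large that $y(w_0)\geq\ell^{-A-1}$ for all large $j$. As $f\leq Ck_{w_0}$, this gives $\ell^{-A}f\leq m_*y(w_0)k_{w_0}$.

Set $K_A=1/(q\delta)$. Then (\ref{low}) gives $\delta J(\tau_j)\geq1$, so $y(w_1)=1$ for some $w_1\in(w_0,\tau_j]$. Let $w(r)$ solve $w'=1+\gamma(w)/L$ with $w(0)=w_0$. It reaches $w_1$ at a time $r_1\leq\tau$. For $r\leq r_1$ define
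\[
U(r,x)=e^{\alpha r}m_*\,y(w(r))\,k_{w(r)}(x).
\]
Using $\partial_wk_w=\frac12\Delta k_w=\frac1{2w}(|x|^2/w-d)k_w$ and $w'\leq2$, we find
\[
\partial_rU-\tfrac12\Delta U+\psi(U)\geq U\Big[\frac{\gamma(w)}{2Lw}\Big(\frac{|x|^2}{w}-d-4L\Big)+\phi(U)\Big].
\]
This is non-negative where $|x|^2\geq(d+4L)w$. Elsewhere $U\geq c_L\,y\,m_*w^{-d/2}$, with $y\geq1$ and $m_*w^{-d/2}\geq1$. There (\ref{Rphi}) and (\ref{gam}) give
\[
\phi(U)\geq c_L'\,y^\eta\varphi(w)=\frac{c_L'\eta}{\delta}\,\frac{\gamma(w)}{w}.
\]
So $U$ is a supersolution if $\delta$ is small enough, independently of $j$ and $m_*$. By comparison, $\int V_{r_1}(\ell^{-A}f)\leq e^{\alpha r_1}m_*$. The upper bound in (\ref{FK}) then gives $m(\ell^{-A})\leq e^{\alpha\tau}m_*\leq2m_*$.
\end{proof}

The second lemma is a Keller--Osserman estimate of a familiar type. It is proved in the appendix.

\begin{lem}\label{KO}
Assume (\ref{R}). Let $j$ be large, let $Q$ be a cube of side $\ell_j$ and let $Q^\circ$ be the concentric open cube of side $\ell_j/4$. Then
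\[
\PP_\nu\big(X_r(Q^\circ)>0\text{ for some }r\in[\tau_j,3\tau_j)\big)\leq C\tau_j^{-1/\eta}\nu(Q)+e^{-n^2}.
\]
\end{lem}

\subsection{Proof of Theorem \ref{main} (ii) and (iii)}

Fix $T>1$ and $\epsilon\in(0,1]$, and let $\Omega_0=\{\sup_{s\leq T}\|X_s\|\leq M\}$. By countability, it is enough to prove the assertions on $\Omega_0$, inside $O$, and for all $t\in[1/T,T]$.

By Lemma \ref{series}, the series $\sum_j(a_j\wedge1)$ diverges along some residue class modulo $4$. Take a large $j_0$ in this class and put
\[
j_k=j_0+4k,\qquad e_k=\epsilon\,(a_{j_k}\wedge1),\qquad\theta_0=1\vee(M/|O|).
\]
As long as $\theta_k>e_k^{p/q}$, define
\[
\theta_{k+1}=(1+C_22^{-j_k})\,\theta_k-c_2\,e_k\,\theta_k^{1/p}.
\]
This sequence is deterministic. We have $\theta_{k+1}\geq\theta_k/2$, so $\ell_{j_k}^{1/2}\leq\theta_k\leq2\theta_0$ when $j_0$ is large. By concavity of $z\mapsto z^{q/p}$,
\[
\theta_{k+1}^{q/p}\leq\theta_k^{q/p}+C2^{-j_k}-\frac qp\,c_2\,e_k .
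\]
Since $\sum_ke_k=\infty$, the recursion stops at some finite $k_*$, at which $\theta_{k_*}\leq e_{k_*}^{p/q}$.

On $\Omega_0$, every $X_s$ with $s\leq T$ is $\theta_0$-thin at level $j_0$, by the pigeonhole principle. For each $j$, the pair $(s_j(t),s_{j+4}(t))$ takes at most $CT/\tau_{j+4}=CT2^{96\cdot2^j}$ values as $t$ ranges over $[1/T,T]$. The difference of its two entries lies in $[\tau_j,3\tau_j]$. Apply the Markov property and Lemma \ref{descent} to every such pair, with $j=j_k$ and $b=e_k$, for each $k<k_*$. Outside an event of probability at most
\[
CT\sum_{j\geq j_0}2^{96\cdot2^j}e^{-4^j},
\]
which tends to $0$ as $j_0\to\infty$, we obtain on $\Omega_0$ that
\begin{equation}\label{end}
X_{s_j(t)}\text{ is $\theta$-thin at level $j$ for all }t\in[1/T,T].
\end{equation}
Here and below $j=j_{k_*}$, $\theta=\theta_{k_*}$ and $b=e_{k_*}$, so that $\ell^{1/2}\leq\theta\leq b^{p/q}\leq\epsilon^{p/q}$.

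\begin{proof}[Proof of Theorem \ref{main} (ii)]
Apply Lemma \ref{trials} (ii) at each of the at most $CT/\tau_j$ times $s_j(t)$. Outside a further event whose probability tends to $0$ as $j_0\to\infty$, every $t\in[1/T,T]$ admits a cube $Q'\subset O$ with $X_t(Q')\leq C\epsilon^{p/q}|Q'|$. Let $j_0\to\infty$ and then $\epsilon\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (iii)]
Take $A=97+96/\eta$ and choose $\epsilon$ with $16^{-q}\epsilon^{-p}\geq K_A$. The number $m_*=n/(16\theta)$ lies in $[1,1/\ell]$, and
\[
m_*^qh_j=(16\theta)^{-q}a_j^p\geq16^{-q}(a_j/b)^p\geq K_A .
\]
By Lemma \ref{sat}, $\theta m(\ell^{-A})\leq n/8$. Since $u_{2\lambda}\geq u_\lambda$, Lemma \ref{trials} (i) applies with $\gamma=1$ and $\lambda=\ell^{-A}$. Starting from (\ref{end}) and using the same union bound, we find that $X_{s_{j+4}(t)}$ is $n\ell^A$-thin at level $j+4$ for all $t\in[1/T,T]$.

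Now apply Lemma \ref{KO} at level $j+4$, at each of the at most $CT\ell^{-96}$ times $s_{j+4}(t)$. The total probability of failure is at most
\[
CT\ell^{-96}\big(\ell^{-96/\eta}\,n\ell^A+e^{-n^2}\big)\leq CTn\ell .
\]
Outside these exceptional events, for every $t\in[1/T,T]$ there is an open cube in $O$ that $X_t$ does not charge. Letting $j_0\to\infty$, we conclude that almost surely on $\Omega_0$ none of these sets $S_t$ contains $O$.
\end{proof}

\section{The growth of the support - Proof of Theorem \ref{shape} and Proposition \ref{full}}\label{sec4}

\subsection{A solid ball - Proof of Theorem \ref{shape}}

For $z\in\Z^d$ let $Q(z)=z+[0,1)^d$. We first show that the mass behind the front is exponentially large everywhere.

\begin{lem}\label{growth}
Let $\alpha>0$ and $0<v<\sqrt{2\alpha}$. There is $\kappa>0$ such that almost surely on $\mathcal E^c$, for all large $s\in\tau_1\Z$, we have $X_s(Q(z))\geq e^{\kappa s}$ whenever $|z|\leq vs$.
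\end{lem}

\begin{proof}
Choose $v'>v$ and $\delta>0$ with $\alpha-\delta>v'^2/2$. Choose an integer $T$ so large that
\[
e^{(\alpha-\delta)T}P_T\mathbf 1_{Q(z)}\geq3\ \text{ on }Q(z')\quad\text{whenever }|z-z'|\leq v'T+\sqrt d .
\]
Take $\lambda>0$ with $\phi(\lambda e^{\alpha T})\leq\delta$. For such $z$ and $z'$, (\ref{FK}) gives $V_T(\lambda\mathbf 1_{Q(z)})\geq3\lambda\mathbf 1_{Q(z')}$. Therefore
\begin{equation}\label{double}
\PP_\mu\big(X_{s+T}(Q(z))<2L\,\big|\,\mathcal F_s\big)\leq e^{-\lambda L}\quad\text{on }\{X_s(Q(z'))\geq L\}.
\end{equation}
The same bound holds with both cubes replaced by $\R^d$.

Fix $t_0\in\tau_1\Z\cap[0,T)$ and put $t_k=t_0+kT$. On $\mathcal E^c$ the mass $\|X_{t_k}\|$ eventually exceeds any given $L$. From the first such step it stays above $L,2L,4L,\dots$, except with probability at most $\sum_ie^{-\lambda2^iL}$. Letting $L\to\infty$, we see that $\liminf_k2^{-k}\|X_{t_k}\|>0$ almost surely on $\mathcal E^c$. The expected masses of $X_{t_k}$ outside $D_{k^2}$ are summable. By the pigeonhole principle, $\max_zX_{t_k}(Q(z))\to\infty$ on $\mathcal E^c$.

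Stop at the first $k$ at which some cube $Q(z_0)$ has mass at least $L$. Every lattice point within $v'(i+1)T$ of $z_0$ is within $v'T+\sqrt d$ of a lattice point within $v'iT$ of $z_0$. So (\ref{double}) and induction give
\[
X_{t_{k+i}}(Q(z))\geq2^iL\quad\text{for all }i\geq0\text{ and }|z-z_0|\leq v'iT,
\]
except with probability at most $C\sum_{i\geq1}i^de^{-\lambda2^{i-1}L}$. Let $L\to\infty$, and note that there are only finitely many choices of $t_0$. The lemma follows with $\kappa=(\log2)/(2T)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{shape}]
Let $0<v_0<v<\sqrt{2\alpha}$. If $x\in Q(z)$, then $Y_1(t,x)\geq cX_{s_1(t)}(Q(z))$. Use (\ref{minor}) with $j=1$ and $N=\lceil(1+v)t\rceil$, together with Lemma \ref{growth}. Almost surely on $\mathcal E^c$, for all large $t$,
\[
\inf_{|x|\leq v_0t}\varrho_t(x)\geq ce^{\kappa t}-Ct>0 .
\]
Hence $\liminf_t r_t/t\geq\sqrt{2\alpha}$.

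For the upper bound we use Corollary 3.2 of Kyprianou et al.\ \cite{KLMR}. It states that, under (\ref{S}), a one-dimensional process started from a unit point mass satisfies $\sup_t(\sup S_t-\sqrt{2\alpha}\,t)<\infty$ almost surely. By the branching property, this extends to compactly supported initial measures. Each projection of $X$ onto a line is a one-dimensional super-Brownian motion with mechanism $\psi$. Taking a fine finite net of directions gives $\limsup_tR_t/t\leq\sqrt{2\alpha}$. Finally, $r_t\leq R_t$.
\end{proof}

\subsection{When Sheu's condition fails - Proof of Proposition \ref{full}}

\begin{proof}[Proof of Proposition \ref{full}]
By translation invariance and countability, it is enough to show that $\PP_\mu(X_t(D_r)=0)=\PP_\mu(X_t=0)$ for each $r>0$ and each $\mu$. Put $u=\lim_{\lambda\to\infty}V_t(\lambda\mathbf 1_{D_r})$. We will prove that $u\geq V_tL$ for every constant $L$. This gives
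\[
\PP_\mu(X_t(D_r)=0)\leq\EE_\mu e^{-L\|X_t\|},
\]
and the claim follows on letting $L\to\infty$.

If $\phi$ is bounded, then $u=\infty$ by (\ref{FK}). Otherwise $\int_{\lambda^*}^\lambda\psi\geq c\lambda^2\phi(\lambda)$ for large $\lambda$. So for any $K>1$, the failure of (\ref{S}) means that $\delta_k=1/\phi(K^k)$ satisfies $\delta_k\to0$ and $\sum_k\sqrt{\delta_k}=\infty$.

If $\rho\geq\sqrt{\delta_k}$, then $P_{\delta_k}\mathbf 1_{D_\rho}\geq c(d)$ on $D_{\rho+\sqrt{\delta_k}}$. By (\ref{FK}), we can therefore fix $K$ so large that
\begin{equation}\label{spread}
V_{\delta_k}(K^k\mathbf 1_{D_\rho})\geq K^{k-1}\mathbf 1_{D_{\rho+\sqrt{\delta_k}}}\quad\text{whenever }\sqrt{\delta_k}\leq\rho\wedge1 .
\end{equation}

Let $R>0$ and $\epsilon\in(0,t)$. Choose $k_0$ with $K^{k_0-1}\geq L$ and $\sqrt{\delta_{k_0}}\leq\min\{r,1,\epsilon/(R+1)\}$. Then choose $k_1\geq k_0$ with $R\leq\sum_{k=k_0}^{k_1}\sqrt{\delta_k}\leq R+1$. The time $s=\sum_{k=k_0}^{k_1}\delta_k$ is at most $\epsilon$. Iterating (\ref{spread}) from $k_1$ down to $k_0$ gives $V_s(K^{k_1}\mathbf 1_{D_r})\geq L\mathbf 1_{D_R}$. By subadditivity and (\ref{FK}),
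\[
u(x)\geq V_{t-s}(L\mathbf 1_{D_R})(x)\geq\min_{s'\leq\epsilon}V_{t-s'}L-Le^{|\alpha|t}\sup_{s'\leq t}\mathbb P_x(\xi_{s'}\notin D_R).
\]
Let $R\to\infty$ and then $\epsilon\downarrow0$.
\end{proof}

\appendix
\section{Derivation of the Keller--Osserman estimate in Lemma \ref{KO}}

We use the weighted occupation time method of Iscoe \cite{Is}. Write $\tau=\tau_j$ and $\ell=\ell_j$. By (\ref{Rphi}), $\psi(\lambda)\geq c\lambda^{1+\eta}-C\lambda$ for all $\lambda\geq0$.

Comparison with the equation $v'=Cv-cv^{1+\eta}$ shows that $V_\tau L\leq C\tau^{-1/\eta}$ for every constant $L$. So the process started from the restriction of $\nu$ to $Q$ survives to time $\tau$ with probability at most $C\tau^{-1/\eta}\nu(Q)$.

Split the remaining initial mass into $2d$ parts. For each part $\nu'$ there is a coordinate $y$ such that $Q^\circ\subset\{y<0\}$ and $\nu'$ is carried by $\{y\geq\ell/4\}$. Take a smooth bounded function $g\geq0$ of $y$ that is positive exactly on $\{y<0\}$. For $\Lambda>0$ we have, by \cite{Is} and \cite[Chapter 5]{Li},
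\[
\EE_{\nu'}\exp\Big(-\Lambda\int_0^r\la g,X_s\ra\,\dd s\Big)=e^{-\la u(r,\cdot),\nu'\ra}.
\]
Here $u$ solves $\partial_ru=\frac12\Delta u-\psi(u)+\Lambda g$ with $u(0,\cdot)=0$, and is bounded on bounded time intervals.

On $\{y>0\}$ put $a=2/\eta$, $\Sigma=\sinh(y/\sqrt\tau)$ and $U=K\tau^{-1/\eta}e^{Kr/\tau}\Sigma^{-a}$. A direct calculation gives
\[
\partial_rU-\tfrac12\Delta U+\psi(U)\geq\frac U\tau\Big[K-\frac{a^2}2-C\tau+\Big(cK^\eta-\frac{a(a+1)}2\Big)\Sigma^{-2}\Big],
\]
which is non-negative for large $K$. Since $U$ is infinite on $\{y=0\}$, comparison yields $u\leq U$ on $\{y>0\}$, for every $\Lambda$. Letting $\Lambda\to\infty$, we obtain
\[
\PP_{\nu'}\Big(\int_0^{3\tau}\la g,X_s\ra\,\dd s>0\Big)\leq CM\tau^{-1/\eta}\exp(-c\ell^{-2})\leq\frac{e^{-n^2}}{2d}
\]
for large $j$. If the integral vanishes, then right-continuity gives $X_r(Q^\circ)=0$ for all $r<3\tau$. Adding the $2d+1$ bounds proves the lemma. \qed

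\end{document}
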